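\documentclass{amsart}
\title{Dense ideals at all pairs of regular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\p}{\mathcal{P}}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\id}{id}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bb}{\mathbb}

\begin{document}

\begin{abstract}
Relative to a huge cardinal, we construct a model of GCH in which, for all regular $\mu<\lambda$, there is a normal, fine, $\mu^+$-complete, $\lambda$-dense ideal on $\p_{\mu^+}(\lambda)$ whose quotient is the completion of $\col(\mu,\lambda)$. We also prove in ZFC that no further pair with $\mu$ uncountable can be added to this list.
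\end{abstract}
\maketitle

A normal ideal on $\p_\kappa(\lambda)$ can let a small cardinal $\kappa$ imitate a supercompact one, the embedding being added by the quotient algebra. When $\kappa=\mu^+$, this algebra has density at least $\lambda$, and the simplest candidate for it is the collapse $\col(\mu,\lambda)$. We ask how many pairs $(\mu,\lambda)$ can attain the minimum in a single universe.

Extending a theorem of Woodin, Eskew \cite{E16} obtained $\lambda$-dense ideals for one regular $\mu$, fixed in advance, and all regular $\lambda>\mu$. Eskew and Hayut \cite{EH}, building on work of Shioya, used a huge cardinal to handle all regular $\mu$ at once, with $\lambda=\mu^+$ and quotient $\col(\mu,\mu^+)$; see also \cite{E25}. Recently, Mohammadpour and Sargsyan \cite{MS} treated $\mu=\omega$ and all regular $\lambda$ from a much weaker hypothesis. We show in Theorem~\ref{global} that both parameters can vary freely. From a huge cardinal, it is consistent that for \emph{all} regular $\mu<\lambda$ there is a normal $\lambda$-dense ideal on $\p_{\mu^+}(\lambda)$ with quotient $\col(\mu,\lambda)$. Thus every successor of a regular cardinal can be generically supercompact via these collapses.

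Our forcing is a variant of the anonymous collapse of \cite{E16}. It forgets a Levy generic but remembers the chain of intermediate models. The main new point is that this chain carries very little information: locally, it cannot tell a $\mu$-closed Levy collapse from a $\lambda$-closed one combined with $\col(\mu,\lambda)$. Yet it carries enough to build master conditions, so no counterpart of the uniformization forcing of \cite{EH} is needed.

It is natural to want singular $\lambda$ as well, and \cite{E16} leaves open whether even saturated ideals can exist there. Theorem~\ref{nosingular} shows in ZFC that such an ideal never has a countably closed dense set. It also shows that, for regular $\mu>\omega$, no such ideal can coexist with those of Theorem~\ref{global}. Consequently our list of pairs is maximal for $\kappa\geq\omega_2$. We do not decide whether a singular $\lambda$ is possible for $\kappa=\omega_1$.

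\section{Preliminaries}
\subsection{Forcing}
Background can be found in \cite{jech}. We write $\B(\bb P)$ for the boolean completion of $\bb P$, and $\bb P\sim\bb Q$ when the completions are isomorphic. We argue as though generic filters always exist, and identify a generic filter with the ultrafilter it generates. A poset is \emph{$\lambda$-dense} if it has a dense set of size at most $\lambda$, and \emph{$\mu$-closed} if descending sequences of length $<\mu$ have lower bounds.

An order-preserving $\pi:\bb Q\to\B(\bb P)\setminus\{0\}$ is a \emph{projection} if whenever $0<x\leq\pi(q)$, some $q'\leq q$ has $\pi(q')\leq x$. A generic $K\subseteq\bb Q$ then induces a generic $g\subseteq\bb P$, and $K$ is generic over $V[g]$ for $\pi^{-1}[g]$.

\begin{lemma}[see \cite{grig}]\label{iso}
If $g\subseteq\bb P$ and $h\subseteq\bb Q$ are generic and $V[g]=V[h]$, then there are $a\in g$, $b\in h$, and an isomorphism $\phi:\B(\bb P){\restriction}a\to\B(\bb Q){\restriction}b$ in $V$ carrying $g$ to $h$.
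\end{lemma}

In this situation we write $h=\phi[g]$.

For regular $\mu$, consider the game of $\mu$ rounds in which two players build a descending sequence of nonzero elements of $\B(\bb P)$. Player I moves first in every round, including limit rounds. Player II wins if the infimum is nonzero at each limit below $\mu$. Following \cite{EH}, we call $\bb P$ \emph{strongly $\mu$-strategically closed}, or \emph{$\mu$-SSC}, if II has a winning strategy. This property follows from $\mu$-closure, implies that no ${<}\mu$-sequences of ordinals are added, and holds as soon as it holds below densely many conditions.

\begin{lemma}\label{product}
$\bb P\times\bb Q$ is $\mu$-SSC iff both factors are.
\end{lemma}
\begin{proof}
If the factors are, II shrinks each move of I to a rectangle and answers coordinatewise. Conversely, when I plays $a_i\in\B(\bb P)$, II feeds the rectangle $(a_i,\inf_{k<i}q_k)$ to her strategy for the product, shrinks its answer to a rectangle $(p_i,q_i)$, and plays $p_i$. At a limit, the auxiliary play has the nonzero infimum $(\inf p_i,\inf q_i)$.
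\end{proof}

The next lemma is McAloon's theorem in its version for games; see \cite{F83} and \cite[Section 2]{E25}.

\begin{lemma}\label{absorb}
Let $\mu\leq\theta$ be regular, with $\theta^{<\mu}=\theta$, and let $\bb P$ be $\mu$-SSC and $\theta$-dense. Then $\bb P\times\col(\mu,\theta)\sim\col(\mu,\theta)$. If $\theta>\mu$ and $\bb P$ forces $|\theta|=\mu$, then $\bb P\sim\col(\mu,\theta)$.
\end{lemma}
\begin{proof}
In both cases we have a $\mu$-SSC algebra with a dense set $D$ of size $\theta$, antichains of size $\theta$ below every nonzero element, and a name $\dot f$ for a surjection of $\mu$ onto $D\cap\dot G$. Build a tree of plays by the strategy. Below a node of level $i$, put a maximal antichain of $\theta$ many answers of II, each deciding $\dot f(i)$. At limit levels, take the infima of all branches. Each level is a maximal antichain by distributivity. The tree is isomorphic to ${}^{<\mu}\theta$, and it is dense because a node forcing $\dot f(i)=p$ lies below $p$.
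\end{proof}

\subsection{Ideals}
By a \emph{normal ideal} on $\p_\kappa(\lambda)$ we always mean a proper, normal, fine, $\kappa$-complete one. Forcing properties of an ideal are those of its quotient algebra, and $\lambda^+$-saturated means $\lambda^+$-c.c.

\begin{lemma}[see \cite{F10}]\label{sat}
Let $\kappa=\mu^+$, and let $G$ be generic for a normal $\lambda^+$-saturated ideal on $\p_\kappa(\lambda)$. The generic ultrapower gives $j:V\to M$ with critical point $\kappa$, where $M$ is transitive and closed under $\lambda$-sequences from $V[G]$. Moreover, $|\lambda|=\mu$ in $V[G]$, and $j(\kappa)=(\lambda^+)^V$.
\end{lemma}

\subsection{Elementary embeddings}
We say $\kappa$ is \emph{almost-huge with target $\delta$} if there is $j:V\to M$ with critical point $\kappa$, $j(\kappa)=\delta$, and $M^{<\delta}\subseteq M$. Forcing of size $<\kappa$ preserves this.

\begin{lemma}[{\cite[Section 2]{E16}}]\label{ah}\
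\begin{enumerate}[(1)]
\item If $\kappa$ is almost-huge with target $\delta$, the witness $j$ can be chosen so that $|j(\delta)|=\delta$ and each element of $M$ is $j(f)(j[\gamma])$ for some $f\in V$ and $\gamma<\delta$.
\item If $\Omega$ is huge, there is an unbounded $T\subseteq\Omega$ such that $\kappa$ is almost-huge with target $\delta$ for all $\kappa<\delta$ in $T$.
\end{enumerate}
\end{lemma}

We also use two theorems of Solovay \cite{solovay}. If $\lambda\geq\kappa$ is regular and $\kappa$ is $\lambda$-supercompact, then $\lambda^{<\kappa}=\lambda$. If $\nu$ is a singular strong limit above a supercompact cardinal, then $2^\nu=\nu^+$.

\section{Dense ideals from a huge cardinal}

\subsection{Matching two collapses}
Fix a regular $\mu$. For a regular $\nu$ and a set $\Theta$ of cardinals above $\nu$, let $\bb C(\nu,\Theta)$ consist of the partial functions $p$ on $\Theta\times\nu$ of size $<\nu$ with $p(\theta,\xi)<\theta$, ordered by extension. We write $p_A$ for $p{\restriction}(A\times\nu)$, and use the same notation for posets and filters. The subscripts ${\leq}\theta$ and ${<}\theta$ denote the obvious restrictions.

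\begin{definition}
Let $\Theta$ be a set of inaccessible cardinals above $\mu$. A \emph{$\mu$-product over $\Theta$} is a poset $\bb C(\nu,\Theta)^N$, where $V$ is a possibly trivial generic extension of $N$ with the same ${<}\mu$-sequences of ordinals, $\Theta\in N$, $\nu$ is regular in $N$, and $|\nu|=\mu$ in $V$.
\end{definition}

A $\mu$-product $\bb P$ is separative. The union of fewer than $\mu$ pairwise compatible conditions is a condition, and is their boolean infimum. For $\theta\in\Theta$, the poset $\bb P_{\leq\theta}$ has size $\theta$, $\bb P_{<\theta}$ is $\theta$-c.c.\ by the $\Delta$-system lemma, and $\bb P_{\{\theta\}}$ collapses $\theta$ to $\mu$.

\begin{definition}
Let $\bb P,\bb Q$ be $\mu$-products over $\Theta$, and let $A$ be an initial segment of $\Theta$.
\begin{enumerate}[(1)]
\item An \emph{$A$-pair} is a pair of generics $g\subseteq\bb P_A$, $h\subseteq\bb Q_A$ such that $V[g]=V[h]$ and $V[g_{\leq\theta}]=V[h_{\leq\theta}]$ for all $\theta\in A$.
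\item A \emph{match over $A$} is an isomorphism $\phi:\B(\bb P_A){\restriction}a_\phi\to\B(\bb Q_A){\restriction}b_\phi$, where $a_\phi\neq0$, such that $(g,\phi[g])$ is an $A$-pair for each generic $g$ containing $a_\phi$. We say $\phi$ \emph{produces} these pairs. It is \emph{exact} if $a_\phi\in\bb P_A$ and $b_\phi\in\bb Q_A$.
\item A match $\psi$ over $B\supseteq A$ \emph{refines} $\phi$ if $\phi$ produces $(g_A,h_A)$ whenever $\psi$ produces $(g,h)$.
\end{enumerate}
\end{definition}

These notions are symmetric in $\bb P$ and $\bb Q$. By Lemma~\ref{iso} and the forcing theorem, every pair $(g,h)$ is produced by a match $\psi$. By shrinking $a_\psi$ within $g$, we can put $a_\psi$ and $b_\psi$ below given members of $g$ and $h$. In the same way, we can make $\psi$ refine any fewer than $\mu$ given matches that produce restrictions of $(g,h)$, since the set of these matches lies in $V$.

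The following lemma adapts the treatment of inverse limits in \cite{EH}.

\begin{lemma}\label{glue}
Suppose $\mu>\omega$ and $0<\eta<\mu$. For $i<\eta$, let $\phi_i$ be a match over $A_i$ refining the earlier ones. Put $A=\bigcup_iA_i$ and
\[E=\{(p,q)\in\bb P_A\times\bb Q_A:\ p_{A_i}\leq a_{\phi_i}\text{ and }\phi_i(p_{A_i})=q_{A_i}\text{ for all }i\}.\]
\begin{enumerate}[(1)]
\item If a generic $g\subseteq\bb P_A$ contains $p^0$ and every $a_{\phi_i}$, there is $(p,q)\in E$ with $p\leq p^0$ and $p\in g$.
\item If $(p,q)\in E$, there is a match $\phi$ over $A$ refining every $\phi_i$, with $a_\phi=p$ and $b_\phi=q$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the filters $h_i=\phi_i[g_{A_i}]$ cohere. Let $h^*$ be the set of $q\in\bb Q_A$ with $q_{A_i}\in h_i$ for all $i$. As no ${<}\mu$-sequences are added, $g\cap\bb P_A$ and $h^*$ are closed under unions of size $<\mu$. So we may assume that $p^0$ is a condition below every $a_{\phi_i}$, and choose descending sequences of conditions $p^n\in g$ and $q^n\in h^*$ such that for all $i<\eta$ and $n<\omega$,
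\[\phi_i(p^{n+1}_{A_i})\leq q^n_{A_i}\leq\phi_i(p^n_{A_i}).\]
These sequences lie in $V$. Since isomorphisms preserve infima, their unions $p,q$ are as required.

For (2), note that $p'\leq p''$ iff $p'_{A_i}\leq p''_{A_i}$ for all $i$, and likewise in $\bb Q_A$. Hence $E$ is an order-isomorphism from its domain to its range. Its domain is dense below $p$ by (1), and by symmetry its range is dense below $q$. It therefore induces an isomorphism $\phi:\B(\bb P_A){\restriction}p\to\B(\bb Q_A){\restriction}q$. For generic $g$ containing $p$, the definition of $E$ gives $\phi[g]_{A_i}\subseteq\phi_i[g_{A_i}]$, and these are equal because both are generic. Every $\theta\in A$ is in some $A_i$, so $\phi$ is a match.
\end{proof}

Taking $\eta=1$ in (1), we see that when $\mu>\omega$, a match producing a given pair can be shrunk to an exact match producing it.

\begin{lemma}\label{key}
Let $\bb P,\bb Q$ be $\mu$-products over a set $\Theta$ with a largest element $\theta$. For every generic $g\subseteq\bb P$ and every $q\in\bb Q$, there is $h$ containing $q$ such that $(g,h)$ is a $\Theta$-pair.
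\end{lemma}
\begin{proof}
We use induction on $\theta$, simultaneously in all generic extensions. By density, it suffices to find, for given $p\in\bb P$ and $q\in\bb Q$, one $\Theta$-pair with $p\in g$ and $q\in h$.

Let $\Theta^-=\Theta\cap\theta$. Call an initial segment $A$ of $\Theta^-$ a \emph{cut} if $\sup A<\min(\Theta\setminus A)$. A union of fewer than $\mu$ cuts is a cut. If $A$ is a cut, then $|\bb P_A|<\min(\Theta\setminus A)$, so the parts of $\bb P$ and $\bb Q$ above $A$ are still $\mu$-products after forcing with $\bb P_A$.

Let $\bb M$ consist of all $z=(A,\phi,r,s)$, where $A$ is a cut, $\phi$ is a match over $A$, $r\in\bb P_{\Theta^-\setminus A}$, and $s\in\bb Q_{\Theta^-\setminus A}$. If $\mu>\omega$, we require $\phi$ to be exact. Put
\[\pi(z)=a_\phi\wedge r\in\B(\bb P_{<\theta}),\qquad\rho(z)=b_\phi\wedge s\in\B(\bb Q_{<\theta}).\]
Let $z'\leq z$ when $\phi'$ refines $\phi$, $\pi(z')\leq\pi(z)$, and $\rho(z')\leq\rho(z)$. Note that $|\bb M|\leq\theta$.

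\emph{The maps $\pi$ and $\rho$ are projections, and each element of $\Theta^-$ belongs to the cuts of densely many conditions.} Let $z=(A,\phi,r,s)$, and let $p'\in\bb P_{<\theta}$ be below $\pi(z)$. Let $A'$ be either $A$ or a longer cut with a largest element. Take a generic $g'\subseteq\bb P_{A'}$ containing $p'_{A'}$. The induction hypothesis, applied in $V[g'_A]$ if $A'\neq A$, extends $\phi[g'_A]$ to some $h'$ containing $s_{A'}$ such that $(g',h')$ is an $A'$-pair. Choose a match $\psi$ producing this pair and refining $\phi$, exact if $\mu>\omega$, with $a_\psi\leq p'_{A'}$ and $b_\psi\leq b_\phi\wedge s_{A'}$. Then $z'=(A',\psi,p'_{\Theta^-\setminus A'},s_{\Theta^-\setminus A'})$ extends $z$, and $\pi(z')\leq p'$. The argument for $\rho$ is symmetric.

\emph{Every descending sequence $\langle z_i:i<\eta\rangle$ of limit length $\eta<\mu$ has a lower bound $z$ with $\pi(z)=\bigcup_i\pi(z_i)$ and $\rho(z)=\bigcup_i\rho(z_i)$.} Here $\mu>\omega$, so all the matches $\phi_i$ are exact. Call the two unions $p^*$ and $q^*$. For $i\leq k$, the restrictions to $A_i$ of the generics containing $a_{\phi_k}$ are precisely the generics containing $\pi(z_k)_{A_i}$, and similarly for $b_{\phi_k}$. Since $\phi_k$ refines $\phi_i$, we get $\phi_i(\pi(z_k)_{A_i})=\rho(z_k)_{A_i}$. Taking infima over $k$ gives $\phi_i(p^*_{A_i})=q^*_{A_i}$. For $A=\bigcup_iA_i$, Lemma~\ref{glue}(2) now gives a match from $p^*_A$ to $q^*_A$ refining every $\phi_i$. Together with the remaining parts of $p^*$ and $q^*$, it forms $z$.

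Let $K\subseteq\bb M$ be generic and contain $(\emptyset,\id,p_{<\theta},q_{<\theta})$. Let $g^-$ and $h^-$ be the generics induced by $\pi$ and $\rho$. Suppose $z=(A,\phi,r,s)\in K$ and $x\in g^-_A$ is below $a_\phi$. Some $z'\leq z$ in $K$ has $\pi(z')\leq x$. Then $a_{\phi'}\leq x$, so $b_{\phi'}\leq\phi(x)$ and $\phi(x)\in h^-$. Thus $\phi$ produces $(g^-_A,h^-_A)$. It follows that $V[g^-_{\leq\eta}]=V[h^-_{\leq\eta}]$ for all $\eta\in\Theta^-$.

Let $c\subseteq\col(\mu,\theta)$ be generic over $V[K]$. In $V[g^-]$, the quotient $\pi^{-1}[g^-]$ is $\mu$-closed by the second claim, and $\theta$ is regular with $\theta^{<\mu}=\theta$. By Lemma~\ref{absorb},
\[\pi^{-1}[g^-]\times\col(\mu,\theta)\ \sim\ \col(\mu,\theta)\ \sim\ \bb P_{\{\theta\}}{\restriction}p_{\{\theta\}}.\]
So $g^-$ extends to a generic $g\subseteq\bb P$ with $p\in g$ and $V[g]=V[K][c]$. Symmetrically, $h^-$ extends to a generic $h\subseteq\bb Q$ with $q\in h$ and $V[h]=V[K][c]$.
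\end{proof}

\subsection{The filtered collapse}
Let $\kappa>\mu$ be Mahlo. Let $\Theta=\Theta(\mu,\kappa)$ be the set of inaccessibles in the interval $(\mu,\kappa)$, and let $\bb C=\bb C(\mu,\Theta)$.

\begin{definition}
Let $W$ be a generic extension of $V$ in which $\kappa$ is regular. Let $\langle x_\theta:\theta\in\Theta\rangle\in W$ be a sequence of sets of ordinals, and put $W_\theta=V[x_\theta]$. A \emph{chart of height $\theta$} is a $V$-generic $h\subseteq\bb C_{\leq\theta}$ such that $V[h_{\leq\eta}]=W_\eta$ for all $\eta\leq\theta$ in $\Theta$. We call $\langle W_\theta:\theta\in\Theta\rangle$ a \emph{$(\mu,\kappa)$-filtration of $W$ over $V$} if:
\begin{enumerate}[(1)]
\item there is a chart of each height $\theta\in\Theta$, and
\item every $\mu$-sequence of ordinals in $W$ belongs to some $W_\theta$.
\end{enumerate}
\end{definition}

In that case $W$ has no new ${<}\mu$-sequences and satisfies $2^\mu=\mu^+=\kappa$. It has at most $\mu$ charts of any one height.

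We associate two posets of size $\kappa$ to a filtration, both ordered by extension. The first is the set $\bb H$ of charts, a relative of the forcing used in \cite[Section 2.1]{E16} to recover a Levy generic. The second is the set $\bb T$ of functions $t\in W$, defined on a proper initial segment of $\Theta$, such that $t(\theta)\subseteq\mu$ and $V[t(\theta)]=W_\theta$ for all $\theta$ in the domain. Since $\bb C_{\leq\theta}\sim\col(\mu,\theta)$, each $W_\theta$ is generated by a subset of $\mu$. So $\bb T$ has conditions of every length, and it is $\kappa$-closed in $W$. By (2), each of its elements lies in some $W_\theta$.

\begin{lemma}\label{charts}
$\bb H$ is $\mu$-closed in $W$. The union $G$ of an $\bb H$-generic filter is $\bb C$-generic over $V$, and $V[G_{\leq\theta}]=W_\theta$ for all $\theta\in\Theta$.
\end{lemma}
\begin{proof}
If $h$ has height $\theta$ and $k$ is a higher chart, then $h\times k_{\Theta\setminus(\theta+1)}$ is a chart. So every $G_{\leq\theta}$ is a chart, and $G$ is generic because $\bb C$ is $\kappa$-c.c.

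Let $\langle h_i:i<\eta\rangle$ be a chain of charts of limit length $\eta<\mu$, with $h_i\subseteq\bb C_{A_i}$ generic. Let $A=\bigcup_iA_i$, and take a chart $k$ of height above $\sup A$. Each $(k_{A_i},h_i)$ is an $A_i$-pair. Recursively choose matches $\phi_i$ producing these pairs, each refining the earlier ones. This sequence lies in $V$. By Lemma~\ref{glue}, there is a match $\phi$ over $A$ refining them all, with $a_\phi\in k_A$. Then $\phi[k_A]\times k_{\Theta\setminus A}$ is a chart extending every $h_i$.
\end{proof}

Any generic $G\subseteq\bb C$ gives the filtration $\langle V[G_{\leq\theta}]:\theta\in\Theta\rangle$ of $V[G]$. Let $\dot{\bb T}$ name its second poset, and let $\bb D=\bb D(\mu,\kappa)$ be the dense part of $\bb C*\dot{\bb T}$ consisting of all conditions in $V_\kappa$. Then $\bb D$ is $\mu$-closed, preserves $\kappa$, and is definable over $V_\kappa$ from $\mu$. We write its generics as $G*X$, where $X:\Theta\to\p(\mu)$.

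\begin{definition}
The \emph{filtered collapse} $\bb F(\mu,\kappa)$ is the complete subalgebra of $\B(\bb D)$ generated by the values $\|\xi\in\dot X(\theta)\|$, for $\xi<\mu$ and $\theta\in\Theta$.
\end{definition}

The generic filter for $\bb F(\mu,\kappa)$ and the function $X$ are interdefinable over $V$, so we refer to $X$ as the generic. The next lemma lets us construct such an $X$ without having $G$.

\begin{lemma}\label{recognize}
Suppose we have a $(\mu,\kappa)$-filtration of $W$ over $V$. To each dense $D\subseteq\bb D$ in $V$ and each chart $h$ one can assign a dense set $E(D,h)\subseteq\bb T$, depending only on $D$, $h$, and the filtration, with the following property. Let $M\subseteq V$ be an inner model containing $V_\kappa$. Let $X\in W$ be a function on $\Theta$ whose proper initial segments lie in $\bb T$ and meet $E(D,h)$ for all $D\in M$ and all $h$. Then forcing with $\bb H$ over $W$ gives $G$ such that $G*X$ is $\bb D$-generic over $M$.
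\end{lemma}
\begin{proof}
Put $t\in E(D,h)$ if there are a chart $k\supseteq h$, of some height $\theta$, and $(p,\dot s)\in D$ such that $p\in k$, $\dot s$ is a $\bb C_{\leq\theta}$-name, and $\dot s^k\subseteq t$.

Force with $\bb H$ below $h$ to obtain $G$. By Lemma~\ref{charts}, $G$ is generic over $V$ and $\dot{\bb T}^G=\bb T$. So $\{\dot s^G:(p,\dot s)\in D,\ p\in G\}$ is dense in $\bb T$. It is contained in $E(D,h)$, which is therefore dense.

The hypothesis on $X$ says that for each $D\in M$, densely many charts $k$ have some $(p,\dot s)\in D$ with $p\in k$ and $\dot s^k\subseteq X$. Hence $G*X$ meets $D$.
\end{proof}

\begin{lemma}\label{basic}
$\bb F(\mu,\kappa)$ is $\kappa$-dense and $\mu$-SSC. If $X$ is generic for it, then $\langle V[X(\theta)]:\theta\in\Theta\rangle$ is a $(\mu,\kappa)$-filtration of $V[X]$, and forcing with the associated $\bb H$ gives $G$ such that $G*X$ is $\bb D$-generic over $V$.
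\end{lemma}
\begin{proof}
Density is inherited from $\bb D$. Let $G'*X$ be $\bb D$-generic. Then $V[X(\theta)]=V[G'_{\leq\theta}]$, and each $\mu$-sequence of ordinals in $V[G'][X]$ lies in one of these models. So they form a filtration of $V[X]$. The sets $E(D,h)$ belong to $V[G']$, so $X$ meets them, and Lemma~\ref{recognize} applies with $M=V$.

Write $\bb F=\bb F(\mu,\kappa)$. We have shown that every extension by $\bb F*\dot{\bb H}$ is an extension by $\bb D$. By Lemma~\ref{iso}, $\bb F*\dot{\bb H}$ is $\mu$-SSC below densely many conditions, and hence outright. By Lemmas \ref{charts} and \ref{absorb} in $V[X]$,
\[(\bb F*\dot{\bb H})\times\col(\mu,\kappa)\sim\bb F\times\col(\mu,\kappa).\]
Lemma~\ref{product} now shows that $\bb F$ is $\mu$-SSC.
\end{proof}

\subsection{Construction of the ideal}
The outline of the next proof follows \cite{E16}, which goes back to Woodin and Magidor. What is new is the use of filtrations in Steps 1 and 3. They allow the same kind of collapse at both ends, with a fairly arbitrary forcing in between.

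\begin{theorem}\label{local}
Suppose $\mu<\kappa\leq\lambda<\delta$, where $\mu$ is regular, $\kappa$ is almost-huge with target $\delta$, and $\delta$ is Mahlo. Let $\dot{\bb R}$ be an $\bb F(\mu,\kappa)$-name for a $\kappa$-SSC, $\lambda$-dense poset which forces that $\lambda$ is regular. Then
\[\bb F(\mu,\kappa)*\dot{\bb R}*\dot{\bb F}(\lambda,\delta)\]
forces that there is a normal $\lambda$-dense ideal on $\p_\kappa(\lambda)$ whose quotient is isomorphic to $\B(\col(\mu,\lambda))$.
\end{theorem}
\begin{proof}
Let $j:V\to M$ be as in Lemma~\ref{ah}(1). Let $X*R*Y$ be generic, and put $V_1=V[X][R]$ and $V_2=V_1[Y]$. Let $C\subseteq\col(\mu,\lambda)$ be generic over $V_2$, and put $W_0=V_1[C]$ and $W=V_2[C]$.

The models $V[X]$, $V_1$, and $V_2$ have the same ${<}\kappa$-sequences of ordinals, namely those of a $\kappa$-c.c.\ extension of $V$ by a poset of size $\kappa$. By Solovay's theorem, they all satisfy $\lambda^{<\kappa}=\lambda$. Since $\delta=\lambda^+$ in $V_2$, we have $\delta=\mu^+$ in $W$.

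Let $\Lambda=\Theta(\lambda,\delta)$, which is the same in $V$, $V_1$, and $W_0$. Let $\bb L=\bb C(\lambda,\Lambda)^{V_1}$, and let $\mathcal K$ be the set of charts of the $(\lambda,\delta)$-filtration $\langle V_1[Y(\theta)]:\theta\in\Lambda\rangle$ of $V_2$ over $V_1$. Each $k\in\mathcal K$ is also generic over $W_0$, because $C$ is generic over $V_1[k]$.

\medskip\noindent\emph{Step 1: A $(\mu,\delta)$-filtration of $W$ over $V$.}
Let $\bb H\in V[X]$ be as in Lemma~\ref{basic}. By Lemma~\ref{absorb},
\begin{align*}
\col(\mu,\lambda)&\sim\col(\kappa,\lambda)\times\bb H\times\col(\mu,\lambda)&&\text{in }V_1,\\
\bb R\times\col(\kappa,\lambda)&\sim\col(\kappa,\lambda)&&\text{in }V[X].
\end{align*}
Thus $W_0=V[G*X][R^+\times c]$, where $G*X$ is $\bb D(\mu,\kappa)$-generic, $R^+\times c$ is generic for $\col(\kappa,\lambda)\times\col(\mu,\lambda)$, and $R\in V[X][R^+]$. In particular, $W_0$ is an extension of $V[G]$ by a $\mu$-closed poset of size $\lambda$.

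For $\theta\in\Lambda$, put $W_\theta=W_0[Y(\theta)]$. Let $\theta_0=\min\Lambda$. Then $W_{\theta_0}$ extends $W_0$ by $\bb L_{\{\theta_0\}}\sim\col(\mu,\theta_0)$. By Lemma~\ref{absorb} in $V[G]$, we can extend $G$ to a generic $h_0\subseteq\bb C(\mu,\Theta(\mu,\delta))_{\leq\theta_0}$ with $V[h_0]=W_{\theta_0}$. For $\theta<\theta_0$ in $\Theta(\mu,\delta)$, put $W_\theta=V[(h_0)_{\leq\theta}]$.

Suppose $\theta>\theta_0$ is in $\Lambda$. Take $k\in\mathcal K$ of height $\theta$, and let $B=\Lambda\cap(\theta_0,\theta]$. In $W_{\theta_0}$, both $\bb L_B$ and $\bb C(\mu,B)$ are $\mu$-products, and $k_B$ is generic over this model. Lemma~\ref{key} gives $h$ such that $(k_B,h)$ is a $B$-pair over $W_{\theta_0}$. Then $h_0\times h$ is a chart of height $\theta$ for the models $W_\eta$.

Finally, a $\mu$-sequence of ordinals in $W$ has a $\col(\mu,\lambda)$-name of size $\lambda$ in $V_2$. This name lies in some $V_1[Y(\theta)]$, so the sequence lies in $W_\theta$.

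\medskip\noindent\emph{Step 2: Lifting $j$ to $V_1$.}
The function $X$ is a condition in the poset $\bb T$ of this filtration, which is $\delta$-closed in $W$. There are $\delta$ charts. Since $j(\delta)$ is inaccessible in $M$ and has size $\delta$, only $\delta$ subsets of $\bb D(\mu,\delta)$ lie in $M$. So in $W$ we can build $\hat X\supseteq X$ as in Lemma~\ref{recognize}. Forcing with the charts below $h_0$ gives $\hat G\supseteq G$ such that $\hat G*\hat X$ is generic over $M$ for $\bb D(\mu,\delta)=j(\bb D(\mu,\kappa))$.

As $j$ fixes the elements of $\bb D(\mu,\kappa)$, it lifts to $V[G*X]\to M[\hat G*\hat X]$. The restriction $j:V[X]\to M[\hat X]$ is given by $\tau^X\mapsto j(\tau)^{\hat X}$, so it is definable in $W$. Each $\mu$-sequence of ordinals in $W$ lies in some $V[\hat G_{\leq\theta}]$. It has a name of size $<\delta$, so it lies in $M[\hat G_{\leq\theta}]\subseteq M[\hat X]$. Hence $M[\hat X]$ is closed under ${<}\delta$-sequences from $W$.

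It follows that $j(\col(\kappa,\lambda))$ is $\delta$-closed in $W$ and contains $\bigcup j[R^+]$. It has at most $|j(\delta)|=\delta$ subsets in $M[\hat X]$. We can therefore build a generic below this condition and lift $j$ to $V[X][R^+]$. Restricting, we get $j:V_1\to M_1=M[\hat X][j(R)]$, definable in $W$. The model $M_1$ is also closed under ${<}\delta$-sequences from $W$.

\medskip\noindent\emph{Step 3: Lifting $j$ through all charts in $\mathcal K$ coherently.}
Work in $W$. For $k\in\mathcal K$ of height $\theta$, let $m_k=\bigcup\{j(p):p\in k\cap\bb L\}$. This is a condition in $j(\bb L_{\leq\theta})$ by the closure of $M_1$. Let $\bb A_k=j(\B(\bb L_{\leq\theta})){\restriction}m_k$. If $l\in\mathcal K$ has height at least $\theta$, then $k\in V_1[l]$. Choose a name $\tau\in V_1$ with $\tau^l=k$, regarding $k$ as an ultrafilter, and define
\[\sigma_{kl}:\bb A_k\to\bb A_l,\qquad\sigma_{kl}(x)=m_l\wedge\|\check x\in j(\tau)\|.\]

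A statement true in $V_1[l]$ is forced by a member of $l$, so its image under $j$ is forced by $m_l$. Hence $\sigma_{kl}$ does not depend on $\tau$. Also, $m_l$ forces that $j(\tau)$ is an $M_1$-generic ultrafilter containing $j[k]$, and thus $m_k$. So $\sigma_{kl}$ is a complete homomorphism in $M_1$. Independence of the name gives $\sigma_{kk}=\id$, and by composing names, $\sigma_{ln}\circ\sigma_{kl}=\sigma_{kn}$.

In particular, $\sigma_{kl}$ is an isomorphism when the heights agree. If $k=l_{\leq\theta}$, then $\sigma_{kl}(x)=x\wedge m_l$, which is injective because $m_k=(m_l)_{\leq j(\theta)}$. So all these maps are injective. Identify each $\bb A_k$ with its image in the direct limit. The image depends only on the height $\theta$ of $k$, and we call it $\bb A_\theta$.

Let $D_k\subseteq\bb A_\theta$ be the image of $\{p\in j(\bb L_{\leq\theta}):p\leq m_k\}$. Then $D_k\subseteq D_l$ whenever $k\subseteq l$. Each $D_k$ is dense in $\bb A_\theta$, and each descending sequence from $D_k$ of length $<\delta$ has an infimum in $\bb A_\theta$ which lies in $D_k$.

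As in \cite{EH}, the intersection of fewer than $\delta$ sets with these two properties again has them. For two sets, alternate between them $\omega$ times. For a limit number of sets, descend through the partial intersections. Thus
\[D_\theta=\bigcap\{D_k:k\in\mathcal K\text{ has height }\theta\}\]
is dense in $\bb A_\theta$. If $l$ has height at least $\theta$, then $l_{\leq\theta}$ is a chart, and so $D_\theta\subseteq D_l$.

List as $\langle(k_i,O_i):i<\delta\rangle$ all pairs such that $k_i\in\mathcal K$ and $O_i\in M_1$ is dense in $\bb A_{k_i}$. We choose a descending sequence of elements $x_i\in D_{\theta_i}$, for suitable $\theta_i\in\Lambda$. At stage $i$, take $\theta_i$ above the height of $k_i$ and all earlier choices, and take a chart $l$ of height $\theta_i$. The earlier terms all lie in $D_l$, so they have a nonzero lower bound in $\bb A_{\theta_i}$. Since $O_i$ is predense there, we can choose $x_i\in D_{\theta_i}$ below this bound and below a member of $O_i$.

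For $k\in\mathcal K$, the elements of $\bb A_k$ above some $x_i$ generate an $M_1$-generic $\hat k$ containing $m_k$. So $j$ lifts to $j_k:V_1[k]\to M_1[\hat k]$. If $k,l,\tau$ are as above and $x\in\bb A_k$, then
\[x\in\hat k\iff\sigma_{kl}(x)\in\hat l\iff x\in j(\tau)^{\hat l}=j_l(k).\]
Thus $j_l(k)=\hat k$, and so $j_l$ extends $j_k$. Let $j^*=\bigcup_kj_k$.

\medskip\noindent\emph{Step 4: The ideal and its quotient.}
Let $Z=\p_\kappa(\lambda)^{V_2}$. This set belongs to $V_1$ and has size $\lambda$ there. So every $\lambda$-sequence of subsets of $Z$ in $V_2$ lies in some $V_1[k]$. Put
\[U=\{A\in\p(Z)^{V_2}:j[\lambda]\in j^*(A)\}.\]
By the elementarity of the maps $j_k$, $U$ is a fine ultrafilter which is normal and $\kappa$-complete for sequences from $V_2$.

We check that $U$ determines $C$. We have $j[C]\in M_1$. Applying Lemma~\ref{ah}(1) to a name for it, we get $j[C]=j(f)(j[\gamma])$ for some $f\in V_1$ and $0<\gamma<\delta$. Let $s:\lambda\to\gamma$ be a surjection in $V_2$, so that $j^*(s)[j[\lambda]]=j[\gamma]$. For $q\in\col(\mu,\lambda)$, let $A_q$ be the set of $z\in Z$ such that $f(s[z])$ is defined and contains $q$. Then the family $\langle A_q\rangle$ is in $V_2$, and
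\[A_q\in U\iff j(q)\in j[C]\iff q\in C.\]

Now work in $V_2$. Take a name $\dot U$ and a condition $b\in\col(\mu,\lambda)$ forcing these properties of $U$ and $\langle A_q\rangle$. Define a homomorphism
\[e:\p(Z)\to\B(\col(\mu,\lambda)){\restriction}b,\qquad e(A)=b\wedge\|\check A\in\dot U\|.\]
Its kernel $I$ is a normal ideal. By normality and fineness, $e$ sends the diagonal union of a $\lambda$-sequence to the supremum of the images. Every element of the codomain is a supremum of at most $\lambda$ elements $b\wedge q=e(A_q)$, so $e$ is onto. Therefore $\p(Z)/I\cong\B(\col(\mu,\lambda)){\restriction}b\cong\B(\col(\mu,\lambda))$.
\end{proof}

\subsection{All regular pairs at once}

\begin{theorem}\label{global}
If ZFC is consistent with a huge cardinal, then it is consistent with GCH and the following statement:
\begin{quote}
$(*)$ For all regular $\mu<\lambda$, there is a normal $\lambda$-dense ideal on $\p_{\mu^+}(\lambda)$ whose quotient is isomorphic to $\B(\col(\mu,\lambda))$.
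\end{quote}
\end{theorem}
\begin{proof}
Let $T\subseteq\Omega$ be as in Lemma~\ref{ah}(2). Its members are measurable, and are supercompact in $V_\Omega$. Put $\mu_0=\omega$, and let $\mu_{\xi+1}$ be the least member of $T$ above $\mu_\xi$. For limit $\xi\leq\Omega$, let $\nu_\xi=\sup_{\zeta<\xi}\mu_\zeta$. Put $\mu_\xi=\nu_\xi$ if $\nu_\xi$ is regular, and $\mu_\xi=\nu_\xi^+$ otherwise.

Let $\langle\bb P_\xi:\xi\leq\Omega\rangle$ be the iteration that forces with $\bb F(\mu_\xi,\mu_{\xi+1})$ at stage $\xi$. We take the direct limit when $\nu_\xi$ is regular, in which case $\xi=\nu_\xi$ is inaccessible, and the inverse limit otherwise. We verify by induction:
\begin{enumerate}[(a)]
\item $\bb P_\xi$ is $\mu_\xi$-dense.
\item For $\zeta<\xi$, the quotient $\bb P_\xi/\bb P_\zeta$ is forced to be $\mu_\zeta$-SSC.
\item $\bb P_\xi$ preserves the regularity of $\mu_\xi$.
\end{enumerate}
By (a) and (c), the next iterand is always defined.

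At successor stages, (a) and (c) follow from Lemma~\ref{basic}. A direct limit has size $\nu_\xi$. An inverse limit has size at most $2^{\nu_\xi}$, which is $\nu_\xi^+$ by Solovay's theorem. This gives (a).

For (b), the factor lemma presents the quotient as an iteration of $\mu_\zeta$-SSC algebras whose supports are closed under unions of size $<\mu_\zeta$. Player II shrinks each move of I to a condition. At every coordinate in its support, she plays a name for the answer of that coordinate's strategy. At limit rounds, the coordinatewise infimum is a lower bound.

If (c) failed at a limit $\xi$, then $\mu_\xi$ would acquire cofinality below $\mu_\zeta$ for some $\zeta<\xi$. By (b), this would already happen after forcing with $\bb P_\zeta$, contradicting (a).

By Lemma~\ref{basic} and (b), $\bb P_\Omega$ forces $2^{\mu_\xi}=\mu_\xi^+=\mu_{\xi+1}$. In the extension, the regular cardinals below $\Omega$ are exactly the $\mu_\xi$, and the singular cardinals are the singular $\nu_\xi$. Such a $\nu=\nu_\xi$ is a strong limit, so $2^\nu=\nu^{\cf(\nu)}$. All these sequences appear at some stage $\zeta<\xi$, so $2^\nu=\nu^+$. Hence $\Omega$ remains inaccessible, and the $V_\Omega$ of the extension satisfies ZFC and GCH.

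Let $\mu=\mu_\xi<\lambda=\mu_\zeta$, and put $\kappa=\mu_{\xi+1}$ and $\delta=\mu_{\zeta+1}$. After forcing with $\bb P_\xi$, $\kappa$ is still almost-huge with Mahlo target $\delta$, and
\[\bb P_{\zeta+1}/\bb P_\xi\sim\bb F(\mu,\kappa)*\dot{\bb R}*\dot{\bb F}(\lambda,\delta),\qquad\text{where }\bb R=\bb P_\zeta/\bb P_{\xi+1}.\]
By (a)--(c), Theorem~\ref{local} applies and gives the ideal at stage $\zeta+1$. The rest of the iteration adds no $\lambda$-sequences. Since $\p_\kappa(\lambda)$ and $\col(\mu,\lambda)$ have size $\lambda$, the ideal stays normal and keeps its quotient.
\end{proof}

\section{Constraints at singular cardinals}

\subsection{Density and cofinality}
For regular $\lambda$, the next lemma is due to Sakai \cite{sakai}. Eskew \cite{E20} used it to rule out dense ideals on successors of singular cardinals. To include singular $\lambda$, we use a theorem of Balcar and Vojt\'a\v s \cite{BV}: if there is an antichain of size $\tau^+$ below each nonzero element of a boolean algebra, where $\tau$ is infinite, then any $\tau$ nonzero elements can be shrunk to pairwise disjoint nonzero elements.

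\begin{lemma}
A $\lambda$-dense forcing that collapses the cardinal $\lambda$ forces $\cf(\lambda)=|\lambda|$.
\end{lemma}
\begin{proof}
Let $\{d_\alpha:\alpha<\lambda\}$ be dense in the completion. Since $\lambda$ is collapsed, there is an antichain of size $\lambda$ below each condition. Working below a condition, suppose $\dot c:\nu\to\lambda$ is forced to be cofinal.

For $\xi<\nu$ and $\beta<\lambda$, shrink the nonzero elements among $d_\alpha\wedge\|\dot c(\xi)=\beta\|$, for $\alpha<\beta$, to an antichain $A_{\xi\beta}$. Then each $A_\xi=\bigcup_\beta A_{\xi\beta}$ is an antichain, and $\bigcup_\xi A_\xi$ is dense. Split each member of $A_\xi$ into pieces labeled by the ordinals below $\lambda$. Send $\xi$ to the label of the piece in the generic filter, if there is one. By density, this partial function maps $\nu$ onto $\lambda$.
\end{proof}

Lemma~\ref{sat} now gives:

\begin{corollary}\label{cof}
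If $\p_{\mu^+}(\lambda)$ carries a normal $\lambda$-dense ideal, then $\mu$ is regular and $\cf(\lambda)\geq\mu$.
\end{corollary}

\subsection{Linear systems}
Call a forcing \emph{$\sigma$-strategically closed} if II can ensure that the first $\omega$ rounds of the game have a nonzero infimum. An example is $\col(\mu,\lambda)$ for regular $\mu>\omega$. Such forcings add no $\omega$-sequences and preserve stationary sets of ordinals of countable cofinality. The property passes to full-support products.

For ordinal-valued functions on a set of ordinals with no maximum, let $<^*$, $\leq^*$, and $=^*$ denote the relations holding on a final segment. Call $f$ and $g$ \emph{comparable} if $f<^*g$, $f=^*g$, or $g<^*f$.

\begin{definition}
A \emph{linear system} is a pair $(a,S)$ such that:
\begin{enumerate}[(1)]
\item $a$ is a set of ordinals whose order type has uncountable cofinality,
\item $S$ is a set of ordinal-valued functions on subsets of $a$ of order type $\omega$, and
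\item any two members of $S$ with the same domain are comparable.
\end{enumerate}
A \emph{branch} is a function $f$ on $a$ such that $f{\restriction}b\in S$ for all $b\subseteq a$ of order type $\omega$. The \emph{width} of the system is the number of $=^*$-classes of branches.
\end{definition}

Any two branches are comparable. Otherwise, two of the relations $<,=,>$ hold between their values on unbounded sets, and we can choose $b$ alternating between these sets.

The next argument is in the spirit of Silver's branch lemma and of the work of Foreman and Magidor \cite{FM} on thin equivalence relations.

\begin{lemma}\label{nobranch}
If $(a,S)\in V$ is a linear system, then every branch in a $\sigma$-strategically closed extension has a final segment in $V$.
\end{lemma}
\begin{proof}
Suppose $p_0\in\bb P$ forces that $\dot f$ is a counterexample. The products $\bb P^2$ and $\bb P^\omega$ add no $\omega$-sequences, so branches added by their factors remain branches and are comparable. Write $\dot f_0,\dot f_1$ for the two copies of $\dot f$ in $\bb P^2$. By mutual genericity, $(p_0,p_0)$ forces that they are not $=^*$.

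By symmetry, we can recursively choose $p_{n+1},r_n\leq p_n$ such that $(p_{n+1},r_n)\Vdash\dot f_0<^*\dot f_1$. Then $(r_{n+1},r_n)$ forces the same. So $\langle r_n:n<\omega\rangle\in\bb P^\omega$ forces that there is an infinite $<^*$-descending sequence of functions on $a$. As $a$ still has uncountable cofinality, the sequence descends at a single coordinate, which is absurd.
\end{proof}

Wide systems come from Shelah's analysis of characteristic functions of elementary submodels \cite{Sh94}. The idea of using them here was suggested by his theorem that $L(\p(\lambda))$ satisfies choice when $\lambda$ is a singular strong limit of uncountable cofinality \cite{Sh97}.

\begin{lemma}\label{wide}
Suppose $\kappa=\mu^+$, $\mu^\omega=\mu$, $\lambda>\kappa$ is singular, and $\theta^\omega=\theta$ for all regular $\theta\in[\kappa,\lambda)$. If $\p_\kappa(\lambda)$ carries a normal $\lambda^+$-saturated ideal, then $H_\kappa$ contains a linear system of width at least $\kappa$.
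\end{lemma}
\begin{proof}
Let $\nu=\max(\kappa,\cf(\lambda))$. Let $a\subseteq(\nu,\lambda)$ be a cofinal set of regular cardinals of order type $\cf(\lambda)$. Fix a well-order $\lhd$ of $H_{\lambda^+}$. Consider the models $N\prec(H_{\lambda^+},\in,\lhd)$ of size $\nu$ with $a\subseteq N$ and $N^\omega\subseteq N$. For $\theta\in a$, put $\chi_N(\theta)=\sup(N\cap\theta)$. Since $\nu^\omega=\nu$, these functions are cofinal in $\prod a$. Any $\lambda$ members of $\prod a$ have a $<^*$-upper bound, so there is a $<^*$-increasing sequence $\langle f_\alpha:\alpha<\lambda^+\rangle$ of such functions.

Let $j:V\to M\subseteq V[G]$ come from the ideal. By Lemma~\ref{sat}, $V[G]$ has only $\mu$ countable sequences from $\lambda$. So $\lambda$ has uncountable cofinality in $V[G]$, and hence in $V$. Otherwise, the $f_\alpha$ would have $\lambda^+$ distinct restrictions to a countable cofinal subset of $a$.

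In $V$, let $b\subseteq a$ have order type $\omega$. We claim that any two functions $\chi_N{\restriction}b$ are comparable. Let $\tau=\sup b<\lambda$. Then $|\prod b|\leq(\tau^+)^\omega=\tau^+$, so $\prod b$ has a $<^*$-increasing cofinal sequence $\langle g_\beta:\beta<\tau^+\rangle$. Take the $\lhd$-least one, which belongs to every $N$.

For $\beta\in N$, we have $g_\beta<\chi_N{\restriction}b$ everywhere. Suppose $u<\chi_N$ on an infinite $b'\subseteq b$. By the closure of $N$, some $v\in N\cap\prod b$ exceeds $u$ on $b'$, and $v<^*g_\beta$ for some $\beta\in N$. Therefore $\chi_N{\restriction}b$ is a $\leq^*$-least upper bound of $\{g_\beta:\beta\in N\}$. If $N\cap\tau^+$ and $N'\cap\tau^+$ have the same supremum, it follows that $\chi_N{\restriction}b=^*\chi_{N'}{\restriction}b$. If instead some $\beta\in N'\cap\tau^+$ lies above $N\cap\tau^+$, then $\chi_N{\restriction}b\leq^*g_\beta<\chi_{N'}{\restriction}b$. This proves the claim.

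Let $S$ be the set of all the functions $\chi_N{\restriction}b$. Then $(a,S)$ is a linear system, and each $f_\alpha$ is a branch. In $M$, let $S'$ be the set of $u:b\to\lambda$, where $b\subseteq a$ has order type $\omega$, such that
\[\{(j(\theta),j(u(\theta))):\theta\in b\}\in j(S).\]
This definition makes sense in $M$ because $j{\restriction}\lambda\in M$. Then $(a,S')$ is a linear system in $H_{j(\kappa)}^M$. Each $f_\alpha$ lies in $M$ and is a branch of it, since $j(f_\alpha)$ is a branch of $(j(a),j(S))$. So its width in $M$ is at least $\lambda^+=j(\kappa)$. The conclusion follows by elementarity.
\end{proof}

\begin{theorem}\label{nosingular}
Suppose $\kappa=\mu^+\leq\lambda$, and $\p_\kappa(\lambda)$ carries a normal, $\lambda^+$-saturated, $\sigma$-strategically closed ideal. Then for no singular $\lambda'\in(\kappa,\lambda]$ does $\p_\kappa(\lambda')$ carry any normal $(\lambda')^+$-saturated ideal. In particular, $\lambda$ is regular. Under the singular cardinals hypothesis, the conclusion holds for all singular $\lambda'>\kappa$.
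\end{theorem}
\begin{proof}
Let $j:V\to M\subseteq V[G]$ come from the $\sigma$-strategically closed ideal. Note that $j$ fixes each element of $H_\kappa$. We show that the arithmetic hypotheses of Lemma~\ref{wide} hold and that its conclusion fails.

If $\vec x$ were a $\kappa$-sequence of distinct elements of ${}^\omega\mu$, then $j(\vec x)_\kappa$ would be a new $\omega$-sequence. So $\mu^\omega=\mu$. Under the singular cardinals hypothesis, this gives $\theta^\omega=\theta$ for all regular $\theta\geq\kappa$.

For regular $\theta\in[\kappa,\lambda]$, the same equation follows in ZFC by Solovay's method \cite{solovay}. Let $\langle B_\beta:\beta<\theta\rangle$ be disjoint stationary subsets of $\theta$ consisting of points of countable cofinality. For each limit $\alpha<\theta$ of cofinality at most $\mu$, fix a club $c_\alpha\subseteq\alpha$ of size at most $\mu$. Let $y_\alpha=\{\beta:B_\beta\cap c_\alpha\neq\emptyset\}$, which has size at most $\mu$.

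The ordinal $\gamma=\sup j[\theta]$ has cofinality at most $\mu$ in $M$, so $j(\vec c\,)_\gamma$ is defined. No $\omega$-sequences are added, and $j$ is continuous at points of countable cofinality. So $j^{-1}[j(\vec c\,)_\gamma]$ is $\omega$-closed and unbounded in $\theta$, and it meets every $B_\beta$. Thus $j[\theta]\subseteq j(\vec y\,)_\gamma$. By elementarity, each countable subset of $\theta$ is contained in some $y_\alpha$. Hence $\theta^\omega\leq\theta\cdot\mu^\omega=\theta$.

Finally, suppose a linear system $(a,S)\in H_\kappa$ has pairwise $=^*$-inequivalent branches $\vec f=\langle f_\xi:\xi<\kappa\rangle$. Then $j(\vec f\,)_\kappa$ is a branch of the same system. By Lemma~\ref{nobranch}, it has a final segment $u\in V$, and $u\in H_\kappa$. As $j(u)=u$, elementarity gives $\xi<\kappa$ such that $f_\xi$ extends $u$. Then $j(\vec f\,)_\xi=f_\xi=^*j(\vec f\,)_\kappa$, a contradiction.
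\end{proof}

\begin{corollary}
Assume $(*)$, and let $\omega<\mu<\lambda$ be cardinals. Then $\p_{\mu^+}(\lambda)$ carries a normal $\lambda$-dense ideal iff $\mu$ and $\lambda$ are both regular. In the model of Theorem~\ref{global}, this also holds for $\mu=\omega$.
\end{corollary}
\begin{proof}
Corollary~\ref{cof} excludes singular $\mu$. If $\mu>\omega$ is regular and $\lambda$ is singular, apply Theorem~\ref{nosingular} to the ideal on $\p_{\mu^+}(\lambda^+)$ given by $(*)$.

In the model of Theorem~\ref{global}, let $\lambda$ be singular, and let $F$ be the powerset of $\lambda$ in the ground model. Then $|F|=\lambda^+$. Every countable $z\subseteq\lambda$ is covered by a ground model set of size less than the former inaccessible $\mu_1$, so $\{x\cap z:x\in F\}$ is countable. If $j$ came from a normal $\lambda^+$-saturated ideal on $\p_{\omega_1}(\lambda)$, then $\{j(x)\cap j[\lambda]:x\in F\}$ would be countable by elementarity. This would collapse $\lambda^+$.
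\end{proof}

For $\kappa\geq\omega_2$, these results leave open whether a singular $\lambda$ can occur in some model where $(*)$ fails. For $\kappa=\omega_1$, the quotient always adds reals, and Lemma~\ref{nobranch} does not apply at all.

\begin{question}
Is it consistent that $\p_{\omega_1}(\lambda)$ carries a normal $\lambda$-dense ideal for some singular $\lambda$?
\end{question}

\end{document}
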